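\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\wedge}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Free algebras of matroids]
{The algebras of graphic, regular and binary matroids are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the restriction-contraction Hopf algebra
of every family of matroids whose excluded minors are $3$-connected and
have at least four elements. In characteristic zero it is a shuffle
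algebra, and its dual is free on a set that includes the point, the loop
and all $3$-connected matroids of the family with at least four elements.
The theorem covers graphic matroids, regular matroids, and the matroids
representable over any given field.
\end{abstract}

\maketitle

\section{introduction}

Schmitt \cite{sc} attached a Hopf algebra $C(\cm)$ to each family $\cm$
of matroids closed under minors and direct sums. Its product is direct
sum, and its coproduct takes a matroid $M$ to the sum of the terms
$M|X\ot M/X$. In the dual algebra $A(\cm)$, the product of two matroids
lists the ways of building a matroid with the first as a restriction and
the second as the complementary contraction. The structure of $A(\cm)$
thus records the linear relations among the extension problems that can
be posed in $\cm$. For graphs, it is a close relative of the Hopf
algebras of renormalization theory \cite{kr}.

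Crapo and Schmitt began the study of this structure in \cite{cs1}. They
proved that a point and a loop generate a free subalgebra whenever $\cm$
contains the freedom matroids, and they recorded a question of Abrams,
who asked whether the same holds for graphs. They went on to introduce
the free product of matroids \cite{cs2}, and to prove that all of
$A(\cm)$ is free when $\cm$ is closed under that operation \cite{cs3}.
This settles the family of all matroids, and that of the matroids
representable over an infinite field. As they point out, it does not
apply to binary or to unimodular (that is, regular) matroids, because the
four-point line is a free product of points and loops. It fails to apply
to graphs, and to every finite field, for the same kind of reason.

Later work has given bases of primitive elements \cite{cs4}, and has
identified the algebra of matroids as a Hall algebra and an enveloping
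algebra \cite{ejs}. The coefficients of the products of points and loops
have reappeared as Derksen's $\mathcal G$-invariant \cite{de}, which is
the universal valuative invariant \cite{df}. Ferroni and Schr\"oter
\cite{fs} showed that direct sums of series-parallel matroids span the
valuative group, and an affirmative answer to Abrams's question can be
read off from their result. Valuations, however, see only a subspace of
dimension $2^n$ in degree $n$. To our knowledge, the structure of the
whole algebra has remained undetermined for graphic, regular and binary
matroids alike.

We prove here that all these algebras are free. More generally,
\emph{$A(\cm)$ is free in characteristic zero whenever every excluded
minor of $\cm$ is $3$-connected and has at least four elements}
(Theorem~\ref{thm:free}). The point, the loop and the $3$-connected
members of $\cm$ with at least four elements may all be taken among the
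free generators. It follows that $C(\cm)$ is a shuffle algebra, determined
up to isomorphism by the number of matroids of each size in $\cm$. It
follows also that these numbers satisfy $f_{m+n}\geq f_mf_n$, an
inequality conjectured by Welsh for the family of all matroids and proved
for that family in \cite{cs2}. Finally, the incidence Hopf algebra of the
geometric lattices of $\cm$, which goes back to Joni and Rota \cite{jr},
is cofree. Our hypothesis holds for the two examples from \cite{cs3}
named above, but it does not contain the hypothesis of \cite{cs3}: the
freedom matroids, for instance, are not closed under direct sums.

The proofs in \cite{cs1} and \cite{cs3} rest on the existence of a most
generic term in each product. Our families have no such term in general,
and we show instead that the second cohomology of a Lie algebra vanishes.
Marking an element, and decomposing at that element by parallel
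connection, reduces every cocycle to one in which each term involves a
point or a loop. Series and parallel extension then dispose of what is
left. The device of marking an element and averaging is familiar from
graph homology \cite{ko}, and our eigenvalue argument is of the kind used
for differential posets \cite{st}. An analogous cofreeness theorem for the
Connes--Kreimer algebra of rooted trees is due to Foissy \cite{fo}.

\section{Lie algebras of matroids}\label{sec:lie}

We work over a field $K$ of characteristic zero, and refer to \cite{ox}
for matroid theory. A \emph{connected} matroid is understood to be
nonempty. We write $I$ for a point (an isthmus) and $Z$ for a loop, both
of which are connected, and put $C_n=U_{n-1,n}$ and $P_n=U_{1,n}$. Except
in Sections \ref{sec:sums} and \ref{sec:label}, isomorphic matroids are
identified.

For a minor-closed family $\cm$, let $C(\cm)$ be the vector space with
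basis $\cm$ and coproduct
\begin{equation}\label{eq:cop}
\delta(M)=\sum_{X\subseteq E(M)}M|X\ot M/X .
\end{equation}
It is graded by size, and bigraded by rank and nullity. Its graded dual
$A(\cm)$ is an algebra, and we use the same symbol for a matroid and for
the corresponding element of the dual basis. Thus the coefficient of $L$
in $M\cdot N$ is the number of sets $X$ with $L|X\cong M$ and
$L/X\cong N$.

Suppose that $\cm$ is also closed under direct sums. Then $C(\cm)$ is a
commutative Hopf algebra, and is the polynomial algebra on the connected
members of $\cm$. The primitive elements of $A(\cm)$ are the functionals
that vanish on $1$ and on the disconnected matroids. They form a Lie
algebra $\g=\g(\cm)$ having the connected matroids as a basis, and
$A(\cm)$ is the enveloping algebra of $\g$ by the Milnor--Moore theorem
\cite{mm}.

Let $Q=Q(\cm)$ be the graded dual of $\g$, again with the connected
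matroids as a basis. We say that $X$ \emph{splits} a connected matroid $L$
if $L|X$ and $L/X$ are both connected. (Such sets index facets of the base
polytope of $L$; see \cite{fest}.) The transpose of the bracket of $\g$ is
the map $d\colon Q\to\Lambda^2Q$ given by
\begin{equation}\label{eq:d}
dL=\sum_{X\text{ splits }L}L|X\w L/X .
\end{equation}
We extend $d$ to the exterior algebra $\Lambda Q$ by the rule
$$
d(L_1\w\cdots\w L_k)=\sum_{i=1}^k(-1)^{i-1}
L_1\w\cdots\w dL_i\w\cdots\w L_k .
$$
The Jacobi identity says that $d^2=0$, and $\Lambda Q$ is the graded dual
of the Chevalley--Eilenberg complex of $\g$. An element of $\Lambda^2Q$
annihilated by $d$ will be called a \emph{cocycle}. We write $V=V(\cm)$
for the kernel of $d$ on $Q$, which is the annihilator of $[\g,\g]$.

\begin{pro}\label{pro:criterion}
If every cocycle belongs to $dQ$, then $\g$ is a free Lie algebra and
$A(\cm)$ is a free associative algebra. Any set of homogeneous elements of
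$\g$ that projects to a basis of $\g/[\g,\g]$ generates each of them
freely.
\end{pro}
\begin{proof}
The hypothesis says that $H_2(\g;K)=0$. A set as in the statement
generates $\g$, since $\g$ is positively graded. It therefore gives a
presentation $\g=\mathfrak f/\mathfrak r$, with $\mathfrak f$ free and
$\mathfrak r\subseteq[\mathfrak f,\mathfrak f]$. By Hopf's formula
\cite[Chapter VII]{hs},
$H_2(\g;K)\cong\mathfrak r/[\mathfrak f,\mathfrak r]$. A nonzero
homogeneous element of $\mathfrak r$ of least degree cannot lie in
$[\mathfrak f,\mathfrak r]$, so $\mathfrak r=0$. The enveloping algebra of
a free Lie algebra is free on the same generators.
\end{proof}

\begin{exa}
We have $dI=dZ=0$, and
$$
dP_2=2\,I\w Z,\qquad dC_3=3\,I\w P_2,\qquad dP_3=3\,P_2\w Z .
$$
If $T$ is the three-point line with one point doubled, then
$$
dT=2\,I\w P_3+2\,C_3\w Z\qquad\text{and}\qquad dU_{2,4}=2\,dT .
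$$
The four-point line is not graphic, but the cocycle $dU_{2,4}$ involves
only graphic matroids. The second equation shows that it is also the image
of a combination of graphic matroids. We shall prove that this always
happens.
\end{exa}

\section{Families closed under $2$-sums}\label{sec:sums}

We call a minor-closed family \emph{admissible} if each of its excluded
minors is $3$-connected and has at least four elements. Two standard facts
\cite[Section 8.3]{ox} give another description. First, a connected
matroid that is not $3$-connected is a $2$-sum of matroids isomorphic to
proper minors of itself. Second, a $3$-connected minor of a $2$-sum is
isomorphic to a minor of one of the summands. Since the $3$-connected
matroids with fewer than four elements are the minors of $C_3$ and $P_3$,
a minor-closed family is admissible if and only if it contains $C_3$ and
$P_3$ and is closed under direct sums and $2$-sums.

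\begin{exa}
The graphic, cographic, planar and regular matroids form admissible
families. So do the matroids representable over any one field, finite or
infinite. Any intersection of admissible families is admissible. The
smallest admissible family, obtained by excluding $U_{2,4}$ and $M(K_4)$,
consists of the direct sums of series-parallel matroids.
\end{exa}

For $e\in E(L)$, the \emph{series extension} $L^e$ is the matroid on
$E(L)\cup e'$ whose circuits are those of $L$, with $e$ replaced by the
pair $\{e,e'\}$ wherever it occurs. We have $L^e/e'=L$, and $L^e$ is
connected if and only if $L$ is connected and different from $I$.
\emph{Parallel extension} is the dual operation.

\begin{lem}\label{lem:closed}
An admissible family is closed under series and parallel extensions, and
under parallel connections of connected matroids having at least two
elements.
\end{lem}
\begin{proof}
For the extensions it suffices to consider a connected matroid. If it has
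at least three elements, its extensions are $2$-sums with $C_3$ or $P_3$.
The connected extensions of smaller matroids are $P_2$, $C_3$ and $P_3$.
The parallel connection of $M_1$ and $M_2$ is a parallel extension of one
of them if the other has two elements. Otherwise it is the $2$-sum of
$M_1$ with a parallel extension of $M_2$.
\end{proof}

Let $N$ be a matroid, and let $p\notin E(N)$. By a \emph{coextension} of
$N$ we mean a matroid $M$ on $E(N)\cup p$ in which $p$ is not a loop and
$M/p=N$. It is \emph{trivial} if $p$ is an isthmus of $M$. If $N$ is
connected then every nontrivial coextension of $N$ is connected, because a
component that misses $p$ would be a component of $N$. The next
proposition is a form of Brylawski's decomposition by parallel connection
\cite{br}.

\begin{pro}\label{pro:coext}
Let $\cm$ be admissible, and let $N\in\cm$ have components
$N_1,\dots,N_k$, with ground sets $E_1,\dots,E_k$. For a coextension $M$
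of $N$, put $M_i=M|(E_i\cup p)$.
\begin{enumerate}
\item[(i)] The map $M\mapsto(M_1,\dots,M_k)$ is a bijection from the
coextensions of $N$ in $\cm$ onto the sequences whose $i$th term is a
coextension of $N_i$ in $\cm$.
\item[(ii)] The components of $M$ are the $N_i$ for which $M_i$ is
trivial, together with one further component, which contains $p$.
\item[(iii)] If $N_i$ is not an isthmus, then it has a nontrivial
coextension in $\cm$.
\end{enumerate}
\end{pro}
\begin{proof}
Clearly $M_i$ is a coextension of $N_i$. The rank function of $M$ is
determined by $N$ and by the collection of sets $X\subseteq E(N)$ that
span $p$. Now $X$ spans $p$ if and only if $X\cup p$ contains a circuit
$C$ through $p$. For such a circuit, $C\setminus p$ is a circuit of $N$,
and so lies within a single $E_i$. Hence $M$ is determined by the $M_i$.

Conversely, suppose the $M_i$ are given. Let $L$ be the parallel
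connection along $p$ of the nontrivial ones, or the isthmus $p$ if there
are none. Let $M$ be the direct sum of $L$ and those $N_i$ for which $M_i$
is trivial. By Lemma \ref{lem:closed}, $M$ belongs to $\cm$. A parallel
connection restricts to each of its parts, and contracting the basepoint
gives the direct sum of the contractions of the parts
\cite[Section 7.1]{ox}. So $M$ is a coextension of $N$ with the prescribed
restrictions. Since $L$ is a union of connected restrictions that share
the element $p$, it is connected. This proves (i) and (ii). For (iii),
take a series extension of $N_i$ with $p$ as the new element.
\end{proof}

\section{Series and parallel extensions}\label{sec:series}

From now on, $\cm$ denotes an admissible family. Define a linear map
$\sigma\colon Q\to Q$ by $\sigma I=0$ and
$$
\sigma L=\sum_{e\in E(L)}L^e\qquad\text{for $L\neq I$.}
$$
Dually, let $\pi Z=0$, and for $L\neq Z$ let $\pi L$ be the sum of the
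parallel extensions of $L$, one at each element. In particular,
$\sigma Z=\pi I=P_2$. We let $\sigma$ act on $\Lambda^2Q$ by
$\sigma(x\w y)=\sigma x\w y+x\w\sigma y$, and $\pi$ likewise.

\begin{lem}\label{lem:homotopy}
If $x\in Q$ is homogeneous of degree $m$, then
$$
d\sigma x=\sigma dx+2m\,I\w x\qquad\text{and}\qquad
d\pi x=\pi dx+2m\,x\w Z .
$$
\end{lem}
\begin{proof}
It suffices to prove the first identity for an arbitrary connected matroid
$x=L$. The second then follows by matroid duality, which exchanges
$\sigma$ with $\pi$ and $I$ with $Z$, and reverses the two factors in each
term of \eqref{eq:d}. For $L=I$ both sides vanish, so assume $L\neq I$ and
fix $e\in E(L)$.

If $Y$ contains exactly one of $e$ and $e'$, then that element is an
isthmus of $L^e|Y$. Hence the only such sets that split $L^e$ are $\{e\}$
and $\{e'\}$, and each contributes $I\w L$ to $dL^e$.

The sets $Y$ that contain both or neither of $e$ and $e'$ correspond to
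the sets $X=Y\setminus e'\subseteq E(L)$. The pair $(L^e|Y,\,L^e/Y)$ is
obtained from $(L|X,\,L/X)$ by taking the series extension at $e$ of
whichever member contains $e$. So $Y$ splits $L^e$ if and only if $X$
splits $L$ and that member is different from $I$. Summed over all $e$,
these sets contribute $\sigma dL$.
\end{proof}

Let $Q'$ be the span of the connected matroids other than $I$, and put
$$
W=\{y\in Q' : dy\in I\w Q'\}.
$$
This is a graded subspace, with finite-dimensional components $W_m$ and
with $W_0=0$. For $y\in W$, let $\partial y$ be the unique element of $Q'$
such that $dy=I\w\partial y$.

\begin{lem}\label{lem:updown}
For $m\geq1$ we have $\partial W_m\subseteq W_{m-1}$ and
$\sigma W_m\subseteq W_{m+1}$. On $W_m$,
$$
\partial\sigma=\sigma\partial+2m ,
$$
and this operator is invertible.
\end{lem}
\begin{proof}
Let $y\in W_m$. From $d^2y=0$ we get $I\w d\partial y=0$, so that
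$d\partial y\in I\w Q'$ and $\partial y\in W$. Since $\sigma I=0$,
Lemma \ref{lem:homotopy} gives $d\sigma y=I\w(\sigma\partial y+2my)$. This
proves the second inclusion and the identity.

We claim that the eigenvalues of $\partial\sigma$ on $W_m$ are positive
integers. The nonzero eigenvalues of $\sigma\partial$ on $W_m$ are
eigenvalues of $\partial\sigma$ on $W_{m-1}$, so by induction all
eigenvalues of $\sigma\partial$ on $W_m$ are nonnegative integers. Adding
$2m$ proves the claim, and invertibility follows because $K$ has
characteristic zero.
\end{proof}

\begin{pro}\label{pro:kill}
If $y\in W$, then $I\w y\in dQ$ and $Z\w y\in dQ+I\w Q$.
\end{pro}
\begin{proof}
We may assume that $y\in W_m$. By Lemma \ref{lem:updown} we can write
$y=\partial\sigma u$ with $u\in W_m$. Then $I\w y=d\sigma u$, which is the
first assertion.

Put $R=dQ+I\w Q$. Lemma \ref{lem:homotopy} and the equation $\sigma I=0$
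show that $\sigma R\subseteq R$. By induction on $m$ we have
$Z\w\partial u\in R$ (for $m=1$ this element is zero). Applying $\sigma$
gives
\begin{equation}\label{eq:one}
P_2\w\partial u+Z\w\sigma\partial u\in R .
\end{equation}
On the other hand, Lemma \ref{lem:homotopy} gives
$$
d\pi u=\pi(I\w\partial u)+2m\,u\w Z
=P_2\w\partial u+I\w\pi\partial u-2m\,Z\w u ,
$$
and so
\begin{equation}\label{eq:two}
P_2\w\partial u-2m\,Z\w u\in R .
\end{equation}
The difference of \eqref{eq:one} and \eqref{eq:two} is
$Z\w(\sigma\partial u+2mu)=Z\w y$.
\end{proof}

\section{Labelled matroids}\label{sec:label}

In order to single out one element, we pass to matroids on a fixed set $E$
of size $n$. Consider the polynomial algebra whose variables are the
connected members of $\cm$ having ground set contained in $E$, isomorphic
matroids now being kept distinct. If each matroid is identified with the
product of its components, Formula \eqref{eq:cop} makes this a connected
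graded commutative Hopf algebra. The construction of
Section \ref{sec:lie} applies to it, and yields a complex whose
differential is again given by \eqref{eq:d}.

Let $\Lambda[E]$ be the subcomplex spanned by the products
$L_1\w\cdots\w L_k$ in which the ground sets of the $L_i$ partition $E$.
Up to sign, a basis of $\Lambda^k[E]$ is given by the matroids in $\cm$
that have ground set $E$ and exactly $k$ components. The differential
replaces one component $L$ by two, $L|X$ and $L/X$, in all possible ways.

Forgetting labels is a map of complexes
$\varphi\colon\Lambda[E]\to\Lambda Q$. It identifies the coinvariants of
the symmetric group of $E$ with the part of $\Lambda Q$ of total size $n$.
In characteristic zero the invariants map isomorphically onto the
coinvariants. Hence \emph{every cocycle of size $n$ is the image under
$\varphi$ of an element of $\Lambda^2[E]$ annihilated by $d$.}

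Fix $p\in E$. Let $\Lambda'$ be the span of the matroids in which either
$p$ is a loop or some element other than $p$ is an isthmus. This is a
subcomplex of $\Lambda[E]$, since a one-element component is never split.

\begin{pro}\label{pro:acyclic}
The complex $\overline\Lambda=\Lambda[E]/\Lambda'$ has no cohomology in
degrees $k\geq2$.
\end{pro}
\begin{proof}
An element other than $p$ is an isthmus of $M$ if and only if it is an
isthmus of $M/p$. So a basis of $\overline\Lambda$ consists of the
coextensions $M\in\cm$ of the matroids $N\in\cm$ on $E\setminus p$ that
have no isthmus.

Suppose that $M'$ occurs in $dM$, both being basis elements of
$\overline\Lambda$. Every basis of $M'$ is a basis of $M$, and hence every
basis of $M'/p$ is a basis of $M/p$. We filter $\overline\Lambda$ by the
number of bases of $M/p$. The differential $d_0$ of the associated graded
complex retains just those terms for which $M'/p=M/p$. That complex is
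therefore a direct sum of complexes $\overline\Lambda_N$, where
$\overline\Lambda_N$ is spanned by the coextensions of $N$. The filtration
is finite, so it is enough to prove the assertion for each
$\overline\Lambda_N$.

We use the notation of Proposition \ref{pro:coext}, and say that $i$ is
\emph{attached} in $M$ if $M_i$ is nontrivial. Suppose that $M'$ is a term
of $d_0M$, obtained by splitting a component $L$ of $M$ along $X$. The
components of $M$ that miss $p$ are components of $N$, and they cannot be
split without changing $N$. Hence $p\in E(L)$. Of the two new components,
the one that misses $p$ is a component of $M'/p=N$. It is therefore $N_i$,
for some $i$ attached in $M$. If this component were $L|X$, we would have
$M|E_i=N_i=(M/p)|E_i$. Then $E_i$ would not span $p$, and $M_i$ would be
trivial. So the component is $L/X$, and $X=E(L)\setminus E_i$.

Conversely, let $i$ be attached, and put $X=E(L)\setminus E_i$. Then $L|X$
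is the parallel connection of the other nontrivial $M_j$, or the isthmus
$p$ if there are none, and $L/X=N_i$. Both are connected, so $X$ splits
$L$. The resulting coextension $M'$ of $N$ is obtained by replacing $M_i$
with the trivial coextension and leaving all other $M_j$ unchanged.

Let $D_i$ be the following complex with two terms. In degree $0$ it has as
basis the nontrivial coextensions of $N_i$ in $\cm$. In degree $1$ it is
spanned by the trivial coextension, to which the differential sends every
basis element of degree $0$. Write each coextension of $N$ as
$$
L\w N_{i_1}\w\cdots\w N_{i_s},
$$
where $p\in E(L)$ and $i_1<\cdots<i_s$ are the unattached indices. The
term of $d_0$ that detaches $i$ inserts $N_i$ directly after the first
factor, so it carries the sign $(-1)^t$, where $t$ is the number of
unattached indices less than $i$. By Proposition \ref{pro:coext}(i) and
(ii), it follows that $\overline\Lambda_N$ is the tensor product of the
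complexes $D_i$, with all degrees raised by one.

No $N_i$ is an isthmus, so the differential of $D_i$ is surjective by
Proposition \ref{pro:coext}(iii). Thus $D_i$ has cohomology only in degree
$0$. By the K\"unneth formula, $\overline\Lambda_N$ has cohomology only in
degree $1$.
\end{proof}

\begin{cor}\label{cor:reduce}
Every homogeneous cocycle of size $n\geq3$ is congruent modulo $dQ$ to an
element $I\w x+Z\w y$, where $x\in Q$ and $y\in W$.
\end{cor}
\begin{proof}
Lift the cocycle to an element of $\Lambda^2[E]$ annihilated by $d$. By
Proposition \ref{pro:acyclic}, after subtracting an element of
$d\Lambda^1[E]$ we may assume that the lift lies in $\Lambda'$. It then has
the form
$$
\sum_{e\neq p}I_e\w x_e+Z_p\w y_p ,
$$
where $I_e$ is the isthmus on $\{e\}$, $Z_p$ is the loop on $\{p\}$,
$x_e\in\Lambda^1[E\setminus e]$ and $y_p\in\Lambda^1[E\setminus p]$.
Applying $d$, we find that
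$$
Z_p\w dy_p=-\sum_{e\neq p}I_e\w dx_e .
$$
Hence every matroid occurring in $dy_p$ has an isthmus. It follows that
$y=\varphi(y_p)$ satisfies $dy\in I\w Q$. As $y$ has size $n-1\geq2$, it
belongs to $W$. Now apply $\varphi$ to the lift.
\end{proof}

\section{The algebra of an admissible family}

\begin{thm}\label{thm:free}
Let $\cm$ be an admissible family. Then every cocycle belongs to $dQ$.
Consequently $\g(\cm)$ is a free Lie algebra, and $A(\cm)$ is a free
associative algebra.
\end{thm}
\begin{proof}
Let $\omega$ be a homogeneous cocycle of size $n$. If $n=2$, then $\omega$
is a multiple of $I\w Z=\frac12dP_2$. Suppose that $n\geq3$. By
Corollary \ref{cor:reduce} and the second assertion of
Proposition \ref{pro:kill}, we have $\omega\equiv I\w x$ modulo $dQ$, for
some $x\in Q$ of size $n-1$. Then $I\w x$ is itself a cocycle, so
$I\w dx=0$, and hence $x\in W$. The first assertion of
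Proposition \ref{pro:kill} now shows that $\omega\in dQ$. The rest is
Proposition \ref{pro:criterion}.
\end{proof}

Although the proof is cohomological, it can be made to exhibit a large set
of generators.

\begin{cor}\label{cor:three}
If $\cm$ is admissible, then $I$, $Z$ and the $3$-connected members of
$\cm$ with at least four elements form part of a free generating set of
$A(\cm)$. They freely generate a subalgebra of $A(\cn)$ for every
minor-closed family $\cn\supseteq\cm$.
\end{cor}
\begin{proof}
By Proposition \ref{pro:criterion}, we must show that these matroids are
linearly independent modulo $[\g,\g]$, and we may do so one size at a
time. Size one is clear. For $n\geq4$, let $\cm'$ be obtained from $\cm$
by further excluding all $3$-connected matroids with at least $n$ elements.
This family is admissible. It contains all members of $\cm$ of size less
than $n$, and no $3$-connected matroid of size $n$.

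If $N\in\cm$ is $3$-connected of size $n$, then $dN$ is a cocycle for
$\cm'$. By Theorem \ref{thm:free}, $dN=dx_N$ for some $x_N\in Q(\cm')$ of
size $n$. The functional $N-x_N$ vanishes on $[\g,\g]$. It takes the value
$1$ on $N$, and the value $0$ on every other $3$-connected matroid of size
$n$. This proves independence. The last assertion holds because the
homomorphism $A(\cn)\to A(\cm)$, dual to the inclusion of coalgebras,
sends each member of $\cm$ to itself.
\end{proof}

\begin{exa}
There are four connected series-parallel matroids of rank three on six
elements. Let $G_1$ be a $4$-cycle with one edge tripled, and $G_2$ a
$4$-cycle with two edges doubled. Let $G_3$ and $G_4$ be obtained from a
$4$-cycle with a chord by doubling, respectively, the chord and an edge of
the cycle. Formula \eqref{eq:d} shows that the cycle matroids of these
graphs satisfy
$$
d(G_1-G_2-G_3+G_4)=0\qquad\text{and}\qquad dM(K_4)=d(3G_4-G_1).
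$$
The second equation exhibits $x_N$ for $N=M(K_4)$. The first shows that
generators other than those of Corollary \ref{cor:three} are needed, even
in the smallest admissible family.
\end{exa}

The total number of generators is easily found. Let $f_n$ be the number of
nonisomorphic members of $\cm$ of size $n$, and let $f_{r,k}$ be the number
having rank $r$ and nullity $k$.

\begin{cor}\label{cor:count}
If $\cm$ is admissible, then the number of free generators of $A(\cm)$ of
rank $r$ and nullity $k$ is the coefficient of $s^rt^k$ in
$$
1-\Bigl(\sum_{i,j\geq0}f_{i,j}\,s^it^j\Bigr)^{-1}.
$$
Furthermore, $f_{r+r',\,k+k'}\geq f_{r,k}\,f_{r',k'}$ and
$f_{m+n}\geq f_mf_n$, for all nonnegative values of the indices.
\end{cor}
\begin{proof}
Choose the generators to be bihomogeneous. The words in them form a basis
of $A(\cm)$, which gives the formula. Concatenation is injective on pairs
of words of prescribed degrees, which gives the inequalities.
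\end{proof}

\begin{exa}
The numbers of binary matroids of sizes $0,1,\dots,8$ are $1$, $2$, $4$,
$8$, $16$, $32$, $68$, $148$ and $342$. So the algebra of binary matroids
has two generators of size one, none of sizes two to five, and $4$, $4$
and $22$ generators of sizes six, seven and eight. Up to size seven, the
only binary matroids that are not graphic are the Fano plane and its dual.
The algebra of graphic matroids therefore has four generators of size six
and two of size seven.
\end{exa}

\begin{exa}
Consider the Hopf algebra of graphs without isolated vertices, with
disjoint union as product and the coproduct \eqref{eq:cop}, isolated
vertices being discarded whenever they arise. Passing to cycle matroids
maps it onto the Hopf algebra of graphic matroids. Its dual thus contains
the free algebra of graphic matroids, with $I$ and $Z$ corresponding to
the two graphs with one edge. In particular these two graphs generate a
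free subalgebra, as Abrams asked. The whole dual is not free, however. The
one-vertex graphs with one and with two loops are linearly independent
primitive elements that commute, and a free Lie algebra has no such pair.
\end{exa}

\begin{exa}
The assumption that $C_3$ and $P_3$ belong to $\cm$ is needed. If a
minor-closed family contains $I$ and $Z$ but not $C_3$, then it has at
most two members of rank two and nullity one. The products
$I\cdot I\cdot Z$, $I\cdot Z\cdot I$ and $Z\cdot I\cdot I$ are then
linearly dependent, and the algebra is not free. The case of $P_3$ is
dual. The assumption on $K$ is needed as well, since $I^n=n!\,U_{n,n}$.
\end{exa}

We turn finally to the Hopf algebra $C(\cm)$. For a vector space $U$, let
$T(U)$ be the tensor coalgebra, whose coproduct is deconcatenation. A
coalgebra of this form is called \emph{cofree}. With the shuffle product,
$T(U)$ is a Hopf algebra, the \emph{shuffle algebra} on $U$.

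\begin{cor}\label{cor:shuffle}
If $\cm$ is admissible, then $C(\cm)$ is isomorphic, as a bigraded Hopf
algebra, to the shuffle algebra on $V(\cm)$. If $\cn\supseteq\cm$ is closed
under minors and direct sums, then there is a bigraded Hopf algebra
homomorphism $C(\cn)\to C(\cm)$ that restricts to the identity on
$C(\cm)$.
\end{cor}
\begin{proof}
The algebra $A(\cm)$ is free on bihomogeneous primitive generators that
project to a basis of $\g/[\g,\g]$. Its graded dual is therefore the
shuffle algebra on $V(\cm)$. Each generator is a linear combination of
connected matroids, and the same combination is primitive in $A(\cn)$. This
defines a Hopf algebra section of $A(\cn)\to A(\cm)$, whose transpose is
the required map.
\end{proof}

Thus every matroid can be replaced by a linear combination of direct sums
of series-parallel matroids, in a way that respects both direct sum and
the full restriction-contraction coproduct. Cofreeness also passes to
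quotients, by the following standard argument.

\begin{lem}\label{lem:quot}
Let $H\to H'$ be a surjective homomorphism of connected graded Hopf
algebras. If $H$ is cofree as a coalgebra, then so is $H'$.
\end{lem}
\begin{proof}
If $H=T(U)$, then removing the last letter of a word gives an exact
sequence of left $H$-comodules
$$
0\to K\to H\to H\ot U\to0 .
$$
By \cite[Theorem 4.7]{mm}, $H$ is isomorphic as a left $H'$-comodule to
$H'\ot U'$, for some vector space $U'$. So the sequence is an injective
resolution of $K$ over $H'$, and $\operatorname{Cotor}^2_{H'}(K,K)=0$. In
terms of the reduced coproduct $\bar\delta$ of $H'$, this says that every
solution of $(\bar\delta\ot1)z=(1\ot\bar\delta)z$ lies in the image of
$\bar\delta$.

Let $U''$ be the space of primitive elements of $H'$. A graded projection
of $H'$ onto $U''$ induces a coalgebra map $H'\to T(U'')$. This map is
injective on primitive elements, and so it is an embedding. Suppose that
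$u\in T(U'')$ is a homogeneous element of least degree outside $H'$. Then
$\bar\delta u$ lies in $H'\ot H'$ and satisfies the equation above, so
$\bar\delta u=\bar\delta h$ for some $h\in H'$. But then $u-h$ is
primitive, and hence lies in $H'$, a contradiction.
\end{proof}

\begin{cor}
If $\cm$ is admissible, then each of the following Hopf algebras is cofree
as a coalgebra:
\begin{enumerate}
\item[(i)] the span of the members of $\cm$ without isthmuses, with the
sum in \eqref{eq:cop} restricted to unions of circuits;
\item[(ii)] the span of the members of $\cm$ without loops, with the sum
in \eqref{eq:cop} restricted to flats;
\item[(iii)] the incidence Hopf algebra of the lattices of flats of
members of $\cm$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two are the quotients of $C(\cm)$ by the ideals generated by the
primitive elements $I$ and $Z$, respectively, so Corollary
\ref{cor:shuffle} and Lemma \ref{lem:quot} apply. The second and third are
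both connected when graded by rank. Sending a matroid to its lattice of
flats is a surjective homomorphism from the second to the third, and
Lemma \ref{lem:quot} applies once more.
\end{proof}

For graphic matroids, the Hopf algebra in (i) is Kreimer's core Hopf
algebra \cite{kr}, with graphs identified when they have the same cycle
matroid. For the family of all matroids, the one in (iii) is the Hopf
algebra of all finite geometric lattices.

\end{document}
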